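\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

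\title[Fixed-point algebras of compact groups in crossed products]{Inclusions of fixed-point algebras of compact groups into crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact metrizable group $H$ and a countable group $G$ act on a separable unital simple $C^*$-algebra $A$, with no relation assumed between the two actions. We give a necessary and sufficient condition for $A^H\subseteq A\rtimes_rG$ to be $C^*$-irreducible. For finite $H$ it is the outerness condition of Echterhoff and R\o rdam. For infinite $H$ there is a new obstruction, caused by outer automorphisms of $A$ that become inner in the crossed product by a closed subgroup of $H$. Whenever the inclusion is $C^*$-irreducible, we classify all of its intermediate $C^*$-algebras.

Examples on $\mathcal O_\infty$ show that the obstruction occurs for every infinite $H$.
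\end{abstract}

\maketitle

\section{Introduction}

\noindent Following R\o rdam \cite{Rordam}, a unital inclusion of $C^*$-algebras is called $C^*$-irreducible if each of its intermediate $C^*$-algebras is simple. Group actions on a unital simple $C^*$-algebra $A$ give two families of examples. For an outer action $\alpha$ of a discrete group $G$, the inclusion $A\subseteq A\rtimes_rG$ is $C^*$-irreducible \cite{Kishimoto,Rordam}, and its intermediate algebras correspond to the subgroups of $G$ \cite{Izumi02,CS}. For a faithful action $\beta$ of a compact group $H$, Izumi \cite{Izumi24} and Mukohara \cite{Mukohara} proved the analogous statements for $A^H\subseteq A$ in the separable case, provided that $A^H$ is simple and has trivial relative commutant.

Echterhoff and R\o rdam studied the composition of these inclusions, which is modelled on the subfactors of Bisch and Haagerup \cite{BH}. For \emph{finite} $H$ they proved in \cite[Theorem 3.3]{ER} that $A^H\subseteq A\rtimes_rG$ is $C^*$-irreducible if and only if
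\begin{equation}\tag{ER}\label{ER}
\alpha_g\beta_t\text{ is outer for all }(g,t)\neq(e,e)\text{ in }G\times H.
\end{equation}
They also found the intermediate algebras when $H$ is abelian and the actions commute \cite[Theorem 4.6]{ER}. Later results for compact $H$ rely on additional structure. Suzuki \cite{Suzuki} obtained a Galois correspondence for actions of semidirect products $H\rtimes G$ under an isometric shift-absorption hypothesis. Kwa\'sniewski and Meyer \cite{KM} treated commuting actions with $H$ compact abelian. Hern\'andez Palomares and Mukohara \cite{HM} proved that irreducible $C^*$-discrete inclusions of a separable simple algebra are $C^*$-irreducible, but the composed inclusion need not be discrete.

Here we settle the problem for arbitrary pairs of actions with $H$ compact. The expected answer, that \eqref{ER} remains the criterion once $A^H\subseteq A$ is $C^*$-irreducible, is false for every infinite $H$. The correct answer is as follows. For a closed subgroup $L\subseteq H$, call an automorphism \emph{$L$-inner} if it is implemented by a unitary in $M(A\rtimes_\beta L)$ that is the strict limit of a bounded sequence in $A$. Put
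\[
\Sigma_L=\{t\in L:\ \alpha_g\beta_t^{-1}\text{ is $L$-inner for some }g\in G\}.
\]
We prove that $A^H\subseteq A\rtimes_rG$ is $C^*$-irreducible if and only if $A^H\subseteq A$ is $C^*$-irreducible, $\alpha$ is outer, and there is no non-trivial closed subgroup $L$ in which $\Sigma_L$ is dense. This reduces to \eqref{ER} when one of the groups is finite, and when $\alpha(G)$ normalizes, or merely commensurates, $\beta(H)$. We then show that $C^*$-irreducibility is also the exact condition for a Galois correspondence, in which the intermediate algebras are described by matched pairs of subgroups together with a cocycle.

We assume throughout that $A$ is separable, $H$ is metrizable and $G$ is countable. For finite $H$, the results of \cite{ER} need no such assumptions. The proof in \cite{ER} rests on an excision lemma that fails for compact groups, even when the inclusion is $C^*$-irreducible (Example~\ref{ex:excision}). We replace it by a descent through the closed subgroups of $H$. The numerical range argument in Proposition~\ref{prop:Kish} is borrowed from Kishimoto \cite{Kishimoto}. Lemma~\ref{lem:paving} adapts Popa's local quantization technique \cite{Popa}, and matched pairs with cocycles go back to Kac \cite{Kac}.

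Section~\ref{sec:outer} develops $L$-inner automorphisms. Section~\ref{sec:main} states the main theorem and proves that our condition is sufficient, and Section~\ref{sec:nec} proves that it is necessary. The Galois correspondence is in Section~\ref{sec:Galois} and the examples are in Section~\ref{sec:ex}.

\section{Outer automorphisms relative to a compact group}\label{sec:outer}

\noindent Let $A$ be a separable unital simple $C^*$-algebra, $\alpha$ an action of a countable group $G$ on $A$, and $\beta$ a faithful continuous action of a compact metrizable group $H$ on $A$. Put
\[
B=A^H,\qquad C=A\rtimes_{\alpha,r}G .
\]
Let $E\colon C\to A$ be the canonical expectation, and write $x_g=E(xu_g^*)$ for $x\in C$. The letter $L$ denotes a closed subgroup of $H$, and $E_L=\int_L\beta_l\,dl$. We write composition as juxtaposition, and $\theta\equiv\theta'$ means equality modulo inner automorphisms.

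If $B\subseteq C$ is $C^*$-irreducible, then $B$ is simple and $B'\cap C=\CC$ by \cite[Remark 3.8]{Rordam}. We therefore lose nothing by making the \emph{standing assumption that $B$ is simple and $B'\cap A=\CC$}. It has the following consequences, by \cite[Theorem 1.1]{Izumi24}, \cite[Theorem 1]{BEK}, and the main theorem and Proposition A of \cite{Mukohara}.

\begin{theorem}[Bratteli--Elliott--Kishimoto, Izumi, Mukohara]\label{thm:known}\
\begin{enumerate}
\item $A$ has an $H$-invariant pure state, and it has an irreducible representation whose restriction to $B$ is irreducible.
\item $B\subseteq A$ is $C^*$-irreducible, and its intermediate algebras are the algebras $A^L$. In particular, the standing assumption passes to every $L$.
\item $A\rtimes_\beta L$ is simple for every $L$.
\end{enumerate}
\end{theorem}

\noindent We also use \cite[Proposition 3.7]{Rordam}: a unital inclusion $B_0\subseteq C_0$ is $C^*$-irreducible if and only if for every non-zero positive $x\in C_0$ there are finitely many $b_i\in B_0$ with $\sum b_i^*xb_i\ge1$.

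Every pure state $\varphi$ of a separable unital $C^*$-algebra has a \emph{peak element}, that is, a positive contraction $c$ such that $\varphi$ is the only state with value $1$ at $c$. By compactness, states whose value at $c$ is close to $1$ are weak$^*$ close to $\varphi$.

\subsection*{$L$-inner automorphisms}
Let $\cE_L$ be the Hilbert $A^L$-module obtained by completing $A$ in the norm $\|x\|_L=\|E_L(x^*x)\|^{1/2}$. Since $A\rtimes L$ is simple, it is the algebra of compact operators on $\cE_L$. We denote its canonical unitaries by $U_l$.

An element has \emph{finite type} if its orbit spans a finite-dimensional space. Such elements are dense. If $x$ lies in the sum of a given finite set of spectral subspaces, then $x=\int k(l)\beta_l(x)\,dl$ for a function $k$ depending only on that set. Hence
\begin{equation}\label{eq:PP}
x^*x\le\|k\|_2^2\,E_L(x^*x).
\end{equation}
The same holds for any action of a compact group. If $a$ has finite type, expanding $\beta_l(a)$ in a basis shows that $x\mapsto xa$ is bounded for $\|\cdot\|_L$. Consequently, a bounded sequence in $A$ that is Cauchy (respectively null) for $\|\cdot\|_L$ converges strongly on $\cE_L$ (respectively to $0$).

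Thus $\theta\in\Aut(A)$ is $L$-inner if and only if there is a bounded sequence $(w_n)$ in $A$ such that $(w_n)$ and $(w_n^*)$ are Cauchy for $\|\cdot\|_L$, while
\[
w_n^*w_n-1,\qquad w_nw_n^*-1,\qquad \theta(a)w_n-w_na\quad(a\in A)
\]
are null for $\|\cdot\|_L$. The $L$-inner automorphisms form a group that contains the inner ones and is normalized by $\beta(L)$. They are $H$-inner, because $\|\cdot\|_H\le\|\cdot\|_L$. For finite $L$ they are inner.

\subsection*{Pure states}
Let $P(A)$ be the Polish space of pure states, and let $\sim$ denote unitary equivalence. A property is \emph{generic} if it holds on a comeagre subset of $P(A)$. Since $A$ is simple, every equivalence class is dense. So an $F_\sigma$ set that is a union of equivalence classes is either all of $P(A)$ or meagre. For $\sigma$-compact $\mathcal S\subseteq\Aut(A)$ this applies to
\[
Z(\mathcal S)=\{\omega\in P(A):\omega\gamma\sim\omega\text{ for some }\gamma\in\mathcal S\}.
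\]
Indeed, $\omega\gamma\sim\omega$ if and only if $\|\omega\gamma-\omega\Ad w\|\le1$ for some $w$ in a fixed countable dense set of unitaries, and this norm is lower semicontinuous in $(\omega,\gamma)$.

Call $\omega\in P(A)$ \emph{tight} if $\pi_\omega|_B$ is irreducible. This means that $\omega|_B$ is pure and $\inf_{b\in B}\omega(|a-b|^2)=0$ for all $a\in A$, which is a $G_\delta$ condition. By Theorem~\ref{thm:known}, tight states are generic.

For a pure state $\omega$ with GNS triple $(\pi,\cH,\xi)$, put
\[
\Pi_L=\int_L^\oplus\pi\beta_l\,dl\quad\text{on }L^2(L)\otimes\cH .
\]
Together with the right regular representation of $L$, this gives a faithful representation of $M(A\rtimes L)$. For a measure $\mu$ on $H$ we write $\omega\beta_\mu=\int\omega\beta_h\,d\mu(h)$.

\begin{lemma}\label{lem:tight}
Let $\omega$ be tight, and put $\hat a(h)=\omega\beta_h(a)$.
\begin{enumerate}
\item $\Pi_L(A)''=L^\infty(L)\bar\otimes\BB(\cH)$, and $\omega\beta_h\sim\omega\beta_k$ only if $h=k$.
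\item The map $\mu\mapsto\omega\beta_\mu$ is an affine homeomorphism from the probability measures on $H$ onto the states of $A$ that extend $\omega|_B$. Every representation of $A$ on $\cH$ that agrees with $\pi$ on $B$ equals some $\pi\beta_h$.
\item Let $\lambda$ be a representation of $A$, and let $p\in\lambda(B)''$ be the projection onto the vectors that induce a multiple of $\omega|_B$ on $B$. There is a spectral measure $Q$ on $H$ with $Q(H)=p$ and $p\lambda(a)p=\int\hat a\,dQ$. The closed span of the ranges of $\lambda(b)p$, $b\in B$, is invariant under $A$.
\end{enumerate}
\end{lemma}

\noindent A vector $\eta=p\eta$ thus induces $\omega\beta_\mu$ on $A$, where $\mu=\langle Q(\cdot)\eta,\eta\rangle$. We call $\mu$ the \emph{distribution} of $\eta$.

\begin{proof}
Let $c\in B$ be a peak element for $\omega|_B$. Then $\pi(c^n)$ converges strongly to the projection onto $\CC\xi$, so
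\begin{equation}\label{eq:mult}
\widehat{ac^na'}\to\hat a\,\hat a'\quad\text{uniformly on }H.
\end{equation}
A unitary intertwining $\pi\beta_h$ and $\pi\beta_k$ commutes with $\pi(B)$. It is therefore scalar, and $h=k$. By Stone--Weierstrass, the functions $\hat a$ are dense in $C(H)$. This gives (i), because $\Pi_L(B)''=1\otimes\BB(\cH)$. It also gives the injectivity in (ii).

If a state $\phi$ extends $\omega|_B$, then $\phi E_H=\omega E_H$. So for $f\in C(H)_+$ the functional $\int f(h)\phi\beta_h\,dh$ is dominated by a multiple of $\omega E_H$. Since $\Pi_H(A)'=L^\infty(H)$, it has the form $\omega\beta_\nu$. Letting $f$ run through an approximate identity gives $\phi=\omega\beta_\mu$ for some $\mu$. In a representation as in (ii), the vector $\xi$ induces a pure extension of $\omega|_B$, hence some $\omega\beta_h$. The resulting equivalence with $\pi\beta_h$ is again implemented by a scalar.

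In (iii) we have $p=\lim\lambda(c^n)$. The map $\hat a\mapsto p\lambda(a)p$ is well defined and bounded by (ii), and multiplicative by \eqref{eq:mult}. Finally, the $A$-cyclic subspace of a vector $\eta=p\eta$ embeds in $\int^\oplus\pi\beta_h\,d\mu(h)$, on which $B$ acts by a multiple of $\pi|_B$.
\end{proof}

\begin{lemma}\label{lem:ae}
If $\theta$ is $L$-inner and $\omega\in P(A)$, then $\omega\beta_l\theta\sim\omega\beta_l$ for almost every $l\in L$.
\end{lemma}

\begin{proof}
The image under $\Pi_L$ of the implementing unitary is a strong limit of decomposable operators, hence decomposable. Almost every fibre intertwines $\pi\beta_l$ and $\pi\beta_l\theta$.
\end{proof}

\noindent Taking $\omega$ tight, we see that $\beta_t$ is $H$-inner only for $t=e$. Therefore
\[
G_L=\{g\in G:\alpha_g\beta_t^{-1}\text{ is $L$-inner for some }t\in L\}
\]
is a subgroup of $G_H$, the element $t=t(g)$ is unique, and $t\colon G_L\to L$ is a homomorphism with image $\Sigma_L$. We write
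\[
L^\sharp=\overline{\Sigma_L}.
\]

For trivial $L$, the next result is a form of Kishimoto's theorem on outer automorphisms.

\begin{proposition}\label{prop:Kish}
Let $P_L\subseteq P(A)$ be the closed set of $L$-invariant pure states, and let $\theta\in\Aut(A)$. If $\{\omega\in P_L:\omega\theta\sim\omega\}$ is not meagre in $P_L$, then $\theta\beta_t^{-1}$ is $L$-inner for some $t\in L$.
\end{proposition}

\begin{proof}
Represent $A$ and $A\rtimes L$ on the GNS space $\cH$ of one such state, and let $V$ be a unitary implementing $\theta$. Put $p_L=\int U_l\,dl$ and $\cH^L=p_L\cH$. Since $A$ acts irreducibly, $(A^L)'=U(L)''$. Thus $A^L$ acts irreducibly on $\cH^L$, and $\|x\|_L=\|xp_L\|$. Every $\omega\in P_L$ satisfies $\omega=\omega E_L$ and is pure on the simple algebra $A^L$. So the vector states from $\cH^L$ are dense in $P_L$.

Let $0<\ep<1$. By hypothesis, one of countably many closed sets
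\[
\{\omega\in P_L:\|\omega\theta^{-1}-\omega\Ad w^*\|\le\ep\},\qquad w\in U(A),
\]
has non-empty interior. Using a peak element, we find a non-zero positive $c\in A^L$ such that this set contains the state of every unit vector $\xi\in\overline{c\cH^L}$. For these vectors, $|\langle V\xi,w\xi\rangle|^2\ge1-\ep^2/4$. Numerical ranges are convex, so after multiplying $w$ by a scalar we have $\operatorname{Re}\langle V\xi,w\xi\rangle\ge1-\ep^2/4$ for all of them. Hence $\|(V-w)\xi\|\le\ep\|\xi\|$ on $\overline{c\cH^L}$.

Choose $b_i\in cA^L$ with $\sum b_i^*b_i=1$, and consider the contraction $w'=\sum\theta(b_i)^*wb_i$. Since $V-w'=\sum\theta(b_i)^*(V-w)b_i$, we get $\|(V-w')p_L\|\le\ep$. So there are contractions $w_n\in A$ with $w_np_L\to Vp_L$ in norm. As $Ap_LA$ spans a dense subspace of $A\rtimes L$, it follows that $V$ is a left multiplier of $A\rtimes L$. The same argument applies to $\theta^{-1}$ and $V^*$, so $V\in M(A\rtimes L)$.

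The sequence $(w_n)$ is Cauchy for $\|\cdot\|_L$, so it has a strong limit $v$. The sequences $(1-w_n^*w_n)^{1/2}$ and $w_nb-\theta(b)w_n$, for $b\in A^L$, are null for $\|\cdot\|_L$. Hence $x=V^*v$ is an isometry in
\[
(A^L)'=U(L)''=M(C^*(L)).
\]
This is a product of matrix algebras, so $x$ is unitary. Thus $v=Vx$ is a unitary multiplier. Contractions that converge strongly on $\cE_L$ to a unitary converge $*$-strongly, so $w_n\to v$ strictly.

Now pass to the representation $\Pi_L$ of a tight state. There $v\in\Pi_L(A)''$, and $x$ belongs to the von Neumann algebra of the right regular representation. Since $x^*ax=v^*\theta(a)v$, Lemma~\ref{lem:tight}(i) shows that $\Ad x^*$ maps $L^\infty(L)$ into itself. It commutes with left translations, so it preserves $C(L)$ and is right translation by some $t\in L$. Therefore $x^*ax=\beta_t(a)$, and $\theta=(\Ad v)\beta_t$.
\end{proof}

\begin{lemma}\label{lem:generic}
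Let $\theta\in\Aut(A)$.
\begin{enumerate}
\item If no $\theta\beta_t^{-1}$, $t\in L$, is $L$-inner, then a generic $\omega$ satisfies $\omega\beta_l\theta\not\sim\omega\beta_{l'}$ for all $l,l'\in L$.
\item For generic $\omega$ and all $s\in H$, if $\omega\theta\sim\omega\beta_s$, then $\theta\equiv\beta_s$.
\item Suppose that $\theta$ is $H$-inner and that $\theta\beta_r\equiv\beta_r\theta$ for all $r$ in a closed subgroup $H_0$. If $LH_0$ has positive measure in $H$, then $\theta$ is $L$-inner.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By Proposition~\ref{prop:Kish}, some $\omega\in P_L$ lies outside $Z(\beta(L)\theta\beta(L))$. So that set is meagre.

(ii). By (i) we may assume that $\theta\beta_t^{-1}$ is $H$-inner for some $t\in H$. Lemma~\ref{lem:ae} gives a tight $\omega$ with $\omega\theta\sim\omega\beta_t$. By Lemma~\ref{lem:tight}(i), it lies outside $Z(\{\theta\beta_s^{-1}:s\ne t\})$, which is therefore meagre. For $s=t$, apply (i) to $\theta\beta_t^{-1}$ and the trivial subgroup.

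(iii). For every $\omega\in P(A)$, the set $\{h:\omega\beta_h\theta\sim\omega\beta_h\}$ is conull and right $H_0$-invariant, so it meets $L$. By (i), some $\theta\beta_t^{-1}$ is $L$-inner. Then $\beta_t$ is $H$-inner, so $t=e$.
\end{proof}

\section{$C^*$-irreducibility of the composed inclusion}\label{sec:main}

\noindent We can now state the main theorem. Recall that the standing assumption is itself necessary for (i).

\begin{theorem}\label{thm:main}
Let $A$ be a separable unital simple $C^*$-algebra. Let $\alpha$ be an action of a countable group $G$ on $A$, and let $\beta$ be a faithful action of a compact metrizable group $H$ on $A$ such that $A^H$ is simple and $(A^H)'\cap A=\CC$. The following are equivalent:
\begin{enumerate}
\item $A^H\subseteq A\rtimes_{\alpha,r}G$ is $C^*$-irreducible;
\item $\alpha$ is outer, and $L^\sharp\ne L$ for every non-trivial closed subgroup $L\subseteq H$.
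\end{enumerate}
\end{theorem}

\noindent We first note that \eqref{ER} is equivalent to $B'\cap C=\CC$, and hence follows from (i). If $\alpha_g\beta_t=\Ad w$, then $w^*u_g$ commutes with $B$, and it is scalar only if $(g,t)=(e,e)$. Conversely, suppose that $x\in B'\cap C$ and $x_g\ne0$. Then $x_g\alpha_g(b)=bx_g$ for $b\in B$, so $x_g$ is a multiple of a unitary $w$. The automorphism $(\Ad w)\alpha_g$ fixes $B$, so it lies in $\beta(H)$ by Lemma~\ref{lem:tight}(ii). Under \eqref{ER} this forces $g=e$, and hence $x\in\CC$.

The proof of (ii) $\Rightarrow$ (i) uses two lemmas, which will serve again in Section~\ref{sec:Galois}. Suppose that $\omega$ is tight and that $\phi$ is a state of $C$ with $\phi|_A=\omega\beta_\mu$ and GNS pair $(\lambda,\xi_\phi)$. For a Borel set $\Omega\subseteq H$, let $\phi_\Omega$ be the functional induced by $Q(\Omega)\xi_\phi$. Its restriction to $A$ is $\omega\beta_{\mu|_\Omega}$.

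\begin{lemma}\label{lem:split}
Let $\mu$ be a probability measure carried by a coset $xL$. For generic $\omega$ the following holds. If $\phi$ is a state of $C$ with $\phi|_A=\omega\beta_\mu$, and $\Omega\subseteq xL$ is a Borel set with $\Omega L^\sharp=\Omega$, then
\begin{equation}\label{eq:split}
Q(xL\setminus\Omega)\,\lambda(C)\,Q(\Omega)\xi_\phi=0 .
\end{equation}
In particular, $\phi=\phi_\Omega+\phi_{xL\setminus\Omega}$.
\end{lemma}

\begin{proof}
Replacing $\omega$ by $\omega\beta_x$, we may assume that $x=e$. Put
\[
Z=Z(\{\alpha_g\beta_s^{-1}:g\in G,\ s\in L\setminus L^\sharp\}).
\]
Choose a tight $\omega_0$ satisfying Lemma~\ref{lem:generic}(i) for all $\alpha_g$ with $g\notin G_L$. For $g\in G_L$ we have $\omega_0\beta_l\alpha_g\sim\omega_0\beta_{lt(g)}$ for almost every $l\in L$. By Lemma~\ref{lem:tight}(i), it follows that $\omega_0\beta_l\notin Z$ for almost every $l$. By Fubini's theorem, some $\omega_0\beta_l$ lies outside
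\[
Z_\mu=\{\omega:\mu\{y:\omega\beta_y\in Z\}>0\}.
\]
The set $Z_\mu$ is a union of equivalence classes. It is an $F_\sigma$, because $\mu\{y:\omega\beta_y\in Z'\}$ is upper semicontinuous in $\omega$ for closed $Z'$. Hence $Z_\mu$ is meagre.

Let $\omega\notin Z_\mu$ be tight, and suppose that \eqref{eq:split} fails. By regularity there are compact sets $Y\subseteq\Omega$ and $Y'\subseteq L\setminus\Omega$ such that $\omega\beta_y\notin Z$ for all $y\in Y$ and $Q(Y)\lambda(au_g)Q(Y')\ne0$ for some $a$ and $g$. Consider the closed faces
\[
F_1=\{\omega\beta_\nu:\nu(Y)=1\},\qquad F_2=\{\omega\beta_\nu\alpha_g^{-1}:\nu(Y')=1\}
\]
of the state space of $A$. The states of $M_2(A)$ whose diagonal corners are multiples of elements of $F_1$ and $F_2$ form a closed face. This face contains a state with non-zero off-diagonal corner, and so, by Krein--Milman, a pure such state. That pure state is given by two non-zero vectors in one irreducible representation of $A$. Thus $\omega\beta_y\alpha_g\sim\omega\beta_{y'}$ for some $y\in Y$ and $y'\in Y'$. Since $\omega\beta_y\notin Z$, we get $y'\in yL^\sharp\subseteq\Omega$, a contradiction.
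\end{proof}

\begin{lemma}\label{lem:descent}
Assume condition {\rm(ii)} of Theorem~\ref{thm:main}. Let $\cM$ be a non-empty weak$^*$ closed set of probability measures on $H$ with the following property. If $\mu\in\cM$ is carried by a coset $xL$, and $\Omega=\Omega L^\sharp\subseteq xL$ is closed with $\mu(\Omega)>0$, then $\mu(\Omega)^{-1}\mu|_\Omega\in\cM$. Then $\cM$ contains a point mass.
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma, there is a minimal coset $xL$ carrying some $\mu\in\cM$. Take $y$ in the support of $\mu$, and let $\Omega$ run through the closed right $L^\sharp$-invariant neighbourhoods of $yL^\sharp$ in $xL$. A cluster point of the normalized restrictions of $\mu$ lies in $\cM$ and is carried by $yL^\sharp$. By minimality $L^\sharp=L$, so $L$ is trivial.
\end{proof}

\noindent The generic set in Lemma~\ref{lem:split} depends on $\mu$, so we need to be able to change $\omega$ while keeping $\mu$ fixed. Let $\omega$ and $\omega'$ be tight. By Kadison's transitivity theorem there are unitaries $z_n\in B$ with $\omega\Ad z_n\to\omega'$. Since $\Ad z_n$ commutes with $\beta$,
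\begin{equation}\label{eq:transfer}
\text{if }\phi|_A=\omega\beta_\mu,\text{ then every cluster point of }\phi\Ad z_n\text{ restricts to }\omega'\beta_\mu .
\end{equation}

\begin{proof}[Proof of {\rm(ii) $\Rightarrow$ (i)} in Theorem~\ref{thm:main}]
Let $J$ be a proper closed ideal in an intermediate algebra $D$. For tight $\omega$, let $\cM$ be the set of $\mu$ such that $\omega\beta_\mu$ extends to a state of $C$ vanishing on $J$. This set is closed. It is non-empty because $B$ embeds in $D/J$, and it is independent of $\omega$ by \eqref{eq:transfer}.

Given $\mu\in\cM$ carried by $xL$, choose $\omega$ as in Lemma~\ref{lem:split}, and let $\phi$ be a corresponding state. Then $\phi_\Omega\le\phi$ also vanishes on $J$. So Lemma~\ref{lem:descent} applies, and $\cM$ contains a point mass $\delta_x$.

Since $\alpha$ is outer, a generic $\omega$ satisfies $\omega\beta_x\alpha_g\not\sim\omega\beta_x$ for all $g\neq e$. For such $\omega$, the only extension of $\omega\beta_x$ to a state of $C$ is $\omega\beta_xE$. Hence $E(J)$ is annihilated by a dense set of pure states. As $E$ is faithful, $J=0$.
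\end{proof}

\begin{corollary}\label{cor:ER}
In each of the following cases, $A^H\subseteq A\rtimes_{\alpha,r}G$ is $C^*$-irreducible if and only if \eqref{ER} holds.
\begin{enumerate}
\item Every homomorphism from a subgroup of $G$ to $H$ has finite image. This holds, for example, if $G$ or $H$ is finite.
\item Each $g\in G$ has an open subgroup $H_g\subseteq H$ such that $\alpha_g\beta(H_g)\alpha_g^{-1}\subseteq\beta(H)$ modulo inner automorphisms.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume \eqref{ER}. In case (i), $L^\sharp=L$ forces $L$ to be finite. Then $L$-inner automorphisms are inner, so $L=\Sigma_L$ is trivial.

In case (ii), let $g\in G_H$, $t=t(g)$ and $\theta=\alpha_g\beta_t^{-1}$. For $r\in tH_gt^{-1}$ we have $\theta\beta_r\theta^{-1}\equiv\beta_{r'}$ for some $r'\in H$. Then $\beta_{r'r^{-1}}$ is $H$-inner, so $r'=r$. By Lemma~\ref{lem:generic}(iii) with $L$ trivial, $\theta$ is inner, so $g=e$. Thus every $G_L\subseteq G_H$ is trivial.
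\end{proof}

\section{Necessity of the condition}\label{sec:nec}

\noindent We now prove (i) $\Rightarrow$ (ii) in Theorem~\ref{thm:main}. As (i) implies \eqref{ER}, we assume \eqref{ER} and $L^\sharp=L\ne\{e\}$. It suffices to show that $A^L\subseteq A\rtimes_rG_L$ is not $C^*$-irreducible. So we may assume that $L=H$ and $G=G_H$, with $t(G)$ dense in $H$.

Write $\alpha_g=\Ad V_g$ with $V_g=v_gU_{t(g)}\in M(A\rtimes H)$ and $v_e=1$, where $v_g$ is the strict limit of a bounded sequence $(w_{g,n})_n$ in $A$. The GNS representation of an invariant pure state shows that $A'\cap M(A\rtimes H)=\CC$. Hence $V_gV_h=\sigma(g,h)V_{gh}$ for a scalar $2$-cocycle $\sigma$. We work in
\[
M(A\rtimes H)\otimes_{\min}C^*_r(G,\bar\sigma),
\]
and identify $M(A\rtimes H)$ with the first factor. By Fell's absorption principle, the unitaries $\ell_g=U_{t(g)}\otimes\lambda^{\bar\sigma}_g$ generate a copy $\cT$ of $C^*_r(G,\bar\sigma)$. By the same principle there is a $*$-homomorphism $\Delta$ on $C$ with
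\[
\Delta(au_g)=aV_g\otimes\lambda_g^{\bar\sigma}=av_g\ell_g .
\]
Put $\cA=C^*(A,\cT)$, and note that $\ell_ga\ell_g^*=\beta_{t(g)}(a)$.

We shall use a pure state of $\cT$ to construct a non-faithful conditional expectation $C\to B$. The next lemma selects that state.

\begin{lemma}\label{lem:paving}
Let $f_m\in A_+$ satisfy $\|E_H(f_m)\|\le8^{-m}$ for $m\ge1$, and let $\ep_m>0$. There are a pure state $\varphi$ of $\cT$ and contractions $c_m\in\cT$ such that
\[
\|c_m^*f_mc_m\|=O(4^{-m}),\qquad\varphi(|1-c_m|^2)\le\ep_m .
\]
\end{lemma}

\begin{proof}
Suppose first that $\cT$ has an irreducible representation of finite dimension $d$. Let $\varphi$ be a vector state of it, with peak element $c$. Let $\psi$ be any state of $\cA$ extending $\varphi$, and let $p$ be the projection onto the $d$-dimensional space $\cT\xi_\psi$ in its GNS space. The functional $a\mapsto\Tr(pap)$ on $A$ is invariant under $t(G)$, hence under $H$. So $\psi(f_m)\le\Tr(pf_mp)\le d\,8^{-m}$. By compactness, $\limsup_n\|c^nf_mc^n\|\le d\,8^{-m}$, and we take $c_m$ to be a high power of $c$.

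Now suppose that $\cT$ has no finite-dimensional representation. After a small perturbation, each $f_m$ has finite type and $\|E_H(f_m)\|\le2\cdot8^{-m}$. Use $\Pi_H$ to represent $\cA$ faithfully on $L^2(H)\otimes\ell^2(G)\otimes\cH$. Then
\[
f_m=\sum_{\chi\in\cF_m}\chi\otimes T_\chi ,
\]
where $\cF_m\subseteq C(H)$ is a finite set of matrix coefficients and $T_\chi\in\BB(\cH)$.

On $L^2(H)\otimes\ell^2(G)$, put $\cA_0=C^*(C(H),\cT)$, $M=\cA_0''$ and $N=\cT''$. The vector $1\otimes\delta_e$ defines a faithful trace $\tau$ on $M$, and $N$ is of type II$_1$. Left translation gives a trace-preserving action $\gamma$ of $H$ on $M$. It fixes $N$ pointwise, and its fixed-point algebra in $\cA_0$ is $\cT$.

Let $F\colon M\to N'\cap M$ be the trace-preserving expectation. It satisfies $F(ny)=F(yn)$ for $n\in N$, and it restricts to the centre-valued trace on $N$. Since $t(G)$ is dense, $F(\chi)=\int\chi$ for $\chi\in C(H)$.

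Call $q\in N$ \emph{dyadic} if it is one of $2^k$ equivalent projections with sum $1$, for some $k$. For such $q$ put
\[
\Gamma_q(y)=\tau(q)^{-1}F(qyq),\qquad\|y\|_q=\tau(q)^{-1/2}\|qyq\|_2 .
\]
Then $qyq\mapsto q\Gamma_q(y)$ is the trace-preserving expectation of $qMq$ onto $(qNq)'\cap qMq=q(N'\cap M)$. Also, $\|z\|_q=\|z\|_2$ for $z\in N'\cap M$. For finite $\cF\subseteq M$ put
\[
d_q(\cF)=\sum_{\chi\in\cF}\|\chi-\Gamma_q(\chi)\|_q^2 .
\]

\smallskip\noindent\emph{Claim.} Given a dyadic $q$, finite sets $\cF,\mathcal S\subseteq M$ and $\eta>0$, there is a dyadic $q'\le q$ with $\tau(q')=\tau(q)/2$ such that
\[
d_{q'}(\cF)\le\tfrac{15}{16}d_q(\cF),\qquad\|\Gamma_{q'}(y)-\Gamma_q(y)\|_2\le\eta\quad(y\in\mathcal S).
\]

Let $x$ be the tuple $(q(\chi-\Gamma_q(\chi))q)_{\chi\in\cF}$. The $\|\cdot\|_2$-closed convex hull of its conjugates by unitaries of $qNq$ contains $0$. So some unitary $z\in qNq$ with finite spectrum satisfies $\|zxz^*-x\|_2\ge\|x\|_2$. Let $e_1,\dots,e_r$ be its spectral projections, and put $x_0=\sum e_ixe_i$. Then $\|x\|_2\le2\|x-x_0\|_2$, so $\|x_0\|_2^2\le\frac34\|x\|_2^2$.

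Split each $e_i$ into $2n$ equivalent projections $p_{ik}^\pm$, $1\le k\le n$, and put $s_{ik}=p^+_{ik}-p^-_{ik}$. Let $s=\sum\pm s_{ik}$, with independent fair signs. The projection $q'=(q+s)/2$ is dyadic, and the mean of $\|q'xq'\|_2^2$ is
\[
\tfrac14\Big(\|x\|_2^2+\sum_{i,k}\langle s_{ik}xs_{ik},x\rangle\Big)\le\tfrac14\big(\|x\|_2^2+\|x_0\|_2^2\big)\le\tfrac7{16}\|x\|_2^2 .
\]
Since $d_{q'}(\cF)\le2\tau(q)^{-1}\|q'xq'\|_2^2$, Markov's inequality shows that the first requirement holds with probability at least $1/15$.

Next, $\Gamma_{q'}(y)-\Gamma_q(y)=\tau(q)^{-1}F(sy)$. We have $\|F(s_{ik}y)\|\le\|y\|/n$, because $F(p^\pm_{ik})\le1/(2n)$. So the mean of $\|F(sy)\|_2^2$ is at most $r\|y\|^2/n$. Taking $n$ large proves the claim.

\smallskip
Fix numbers $\eta_m>0$, to be specified below in terms of $f_m$ and $\ep_m$ alone. We construct dyadic projections $1=q_0\ge q_1\ge\cdots$ with $\tau(q_k)=2^{-k}$, integers $0=k_0<k_1<\cdots$, and the elements $c_m$. Suppose that $q_{k_{m-1}}$ and $c_1,\dots,c_{m-1}$ are given. Starting at $k=k_{m-1}$, pass from $q_k$ to $q_{k+1}$ by the claim, with
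\[
\cF=\cF_m,\qquad\mathcal S=\bigcup_{i\le k}\cF_i\cup\{|1-c_i|^2:i<m\},\qquad\eta=2^{-k-1}\min_{i\le k+1}\eta_i .
\]
Stop at some $k_m>k_{m-1}$ for which $q=q_{k_m}$ satisfies $d_q(\cF_m)\le\eta_m^2$. We have $k_m\ge m$, and $\cF_m\subseteq\mathcal S$ at every step with $k\ge m$. Therefore
\begin{equation}\label{eq:quant}
\|\chi-\Gamma_{q_m}(\chi)\|_q\le2\eta_m\qquad(\chi\in\cF_m).
\end{equation}

The map $\Gamma_{q_m}$ commutes with $\gamma$, and $0\le\Gamma_{q_m}(\chi)\le2^m\int\chi$ for $\chi\in C(H)_+$. Apply it to a continuous probability density concentrated near $e$, and approximate the result using Kaplansky's theorem. This gives $\kappa\in\cA_0$ with $0\le\kappa\le2^m$ such that
\[
\Gamma'(\chi)=\int_H\chi(h)\gamma_h(\kappa)\,dh
\]
is as close to $\Gamma_{q_m}(\chi)$ in $\|\cdot\|_2$ as we please, for $\chi\in\cF_m$. Likewise, approximate $q$ by a positive contraction $c\in\cT$. By \eqref{eq:quant} we can arrange that the elements $x_\chi=c(\chi-\Gamma'(\chi))c$ satisfy
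\[
\|x_\chi\|_2^2\le9\eta_m^2\tau(q),\qquad\text{and that}\qquad\|(1-c)q\|_2^2\le\eta_m\tau(q).
\]

Put $b=\sum_{\chi\in\cF_m}\int\gamma_h(x_\chi^*x_\chi)\,dh\in\cT$. The map $\chi\mapsto x_\chi$ is equivariant. So \eqref{eq:PP} gives $x_\chi^*x_\chi\le K_mb$, with a constant $K_m$ depending only on $\cF_m$. Define
\[
c_m=c\,(1+b/\eta_m)^{-1/2}.
\]
Then $\|c_m^*(\chi-\Gamma'(\chi))c_m\|\le(K_m\eta_m)^{1/2}$. Moreover,
\[
0\le\sum_\chi\Gamma'(\chi)\otimes T_\chi=\int_H\gamma_h(\kappa)\otimes\pi\beta_h(f_m)\,dh\le2^m\|E_H(f_m)\|\le2\cdot4^{-m}.
\]
Thus $\|c_m^*f_mc_m\|\le3\cdot4^{-m}$ if $\eta_m$ is small enough.

We also have $\|1-(1+b/\eta_m)^{-1/2}\|_2^2\le\tau(b)/\eta_m\le9|\cF_m|\eta_m\tau(q)$. Hence
\[
\tau\Gamma_q(|1-c_m|^2)=\tau(q)^{-1}\|(1-c_m)q\|_2^2\le20|\cF_m|\eta_m .
\]
The later steps change this quantity by at most $\eta_m$. We require that $21|\cF_m|\eta_m\le2^{-m}\ep_m$. Then any cluster point $\varphi_0$ of the states $\tau\Gamma_{q_k}|_\cT$ satisfies
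\[
\sum_m\ep_m^{-1}\varphi_0(|1-c_m|^2)\le1 .
\]
The left-hand side is a lower semicontinuous affine function of the state, so it attains its minimum at a pure state $\varphi$.
\end{proof}

\begin{proof}[Proof of {\rm(i) $\Rightarrow$ (ii)} in Theorem~\ref{thm:main}]
Consider the sequences $\beta_{t(h)}^{-1}(w_{g,n}a)$ and $\beta_{t(h)}^{-1}(w_{g,n}^*a)$, where $g,h\in G$ and $a$ runs through a countable dense subset of $A$ containing $1$. Enumerate them as $(y^{(i)}_n)_n$, $i\ge1$. Each is Cauchy for $\|\cdot\|_H$. After passing to a common subsequence, the elements
\[
f_m=\sum_{i\le m}|y^{(i)}_{m+1}-y^{(i)}_m|^2
\]
satisfy $\|E_H(f_m)\|\le8^{-m}$. Apply Lemma~\ref{lem:paving} with $\ep_m=4^{-m}/(1+\|f_m\|)$.

Regard $\varphi$ as a state of $C^*_r(G,\bar\sigma)$, with GNS triple $(\pi_\varphi,\cH_\varphi,\zeta)$. Both $\cA$ and $\Delta(C)$ act on the Hilbert $B$-module $\cE_H\otimes\cH_\varphi$. The vector $\xi=1\otimes\zeta$ satisfies
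\[
b\xi=\xi b\quad(b\in B),\qquad c\,\xi=1\otimes\pi_\varphi(c)\zeta\quad(c\in\cT).
\]
Give $\cY=\cA\xi$ the quotient norm
\[
|\eta|=\inf\{\|x\|:x\in\cA,\ x\xi=\eta\}.
\]
Then $\cY$ is a Banach $\cA$-module, contractively included in $\cE_H\otimes\cH_\varphi$.

By Kadison's transitivity theorem in $\pi_\varphi$, we have $|(1-c_m)\xi|\le2\ep_m^{1/2}$. Therefore
\[
|f_m^{1/2}\xi|\le\|f_m^{1/2}c_m\|+2(\|f_m\|\ep_m)^{1/2}=O(2^{-m}).
\]
If $x\in A$ and $x^*x\le f_m$, then $x$ is a norm limit of elements $af_m^{1/2}$ with $\|a\|\le1$, so $|x\xi|\le|f_m^{1/2}\xi|$. Hence every sequence $(y_n^{(i)}\xi)_n$ converges in $\cY$. Since
\[
w_{g,n}a\ell_h\xi=\ell_h\beta_{t(h)}^{-1}(w_{g,n}a)\xi,
\]
and similarly for $w_{g,n}^*$, both $w_{g,n}$ and $w_{g,n}^*$ converge strongly on $\cY$. Their limits are the restrictions of $v_g$ and $v_g^*$. In particular, the algebraic crossed product acts boundedly on $\cY$ through $\Delta$.

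We claim that
\begin{equation}\label{eq:trans}
\text{every }\eta\in\cY\text{ with }|\eta|<1\text{ equals }\Delta(z)\xi\text{ for some }z\in C\text{ with }\|z\|\le4 .
\end{equation}
Choose a finite sum $x=\sum a_g\ell_g$ with $\|x\|\le1$ and $|\eta-x\xi|<1/8$. The elements $x_n=\sum a_gw_{g,n}^*u_g\in C$ are bounded by some $R\ge1$. Moreover, $\Delta(x_n)\to x$ and $\Delta(x_n^*)\to x^*$ boundedly and strongly on $\cY$. Let $p$ be a real polynomial within $1/(8R)$ of $s\mapsto\min(1,s^{-1/2})$ on $[0,R^2]$. Then $z_n=x_np(x_n^*x_n)$ has norm at most $2$. In $\cY$, the vectors $\Delta(z_n)\xi$ converge to $xp(x^*x)\xi$, which is within $1/8$ of $x\xi$. So $|\eta-\Delta(z_n)\xi|<1/2$ for large $n$. Iterating and summing gives \eqref{eq:trans}.

If $z\mapsto\Delta(z)\xi$ were injective on $C$, then \eqref{eq:trans} would give $\|a\|\le4|a\xi|$ for all $a\in A$. Every sequence $(w_{g,n})_n$ would then converge in norm, so every $\alpha_g\beta_{t(g)}^{-1}$ would be inner. This contradicts \eqref{ER}, since $G\ne\{e\}$.

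So $\Delta(z)\xi=0$ for some $z\ne0$, and hence $\Delta(zb)\xi=0$ for all $b\in B$. No sum $\sum b_i^*z^*zb_i$ with $b_i\in B$ can then dominate $1$. Thus $B\subseteq C$ is not $C^*$-irreducible.
\end{proof}

\section{A Galois correspondence for the intermediate subalgebras}\label{sec:Galois}

\noindent In this section we assume \eqref{ER}, so that $\alpha_g\beta_s\equiv\alpha_{g'}\beta_{s'}$ implies $g=g'$ and $s=s'$.

A \emph{matched triple} $(L,K,w)$ consists of a closed subgroup $L\subseteq H$, a subgroup $K\subseteq G$, and a norm continuous map $w\colon L\times K\to U(A)$ with the following property. There are elements $r\cdot g\in K$ and $r|_g\in L$, with $r\cdot g$ locally constant in $r$, such that for all $r,r'\in L$ and $g,k\in K$,
\begin{align}
\beta_r\alpha_g&=(\Ad w(r,g))\,\alpha_{r\cdot g}\,\beta_{r|_g},\label{M1}\\
w(rr',g)&=\beta_r(w(r',g))\,w(r,r'\cdot g),\label{M2}\\
w(r,gk)&=w(r,g)\,\alpha_{r\cdot g}(w(r|_g,k)).\label{M3}
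\end{align}
The elements $r\cdot g$ and $r|_g$ are determined by \eqref{M1}. It follows that $r\cdot g$ is an action of $L$ on the set $K$, with open stabilizers $L_g$, and that $r\cdot(gk)=(r\cdot g)(r|_g\cdot k)$. Define
\[
D(L,K,w)=\{x\in A\rtimes_rK:\ x_{r\cdot g}=\beta_r(x_g)\,w(r,g)\text{ for all }r\in L,\ g\in K\}.
\]

\begin{theorem}\label{thm:Galois}
In the setting of Theorem~\ref{thm:main}, assume \eqref{ER}. Then $(L,K,w)\mapsto D(L,K,w)$ is an injection from the matched triples into the simple intermediate $C^*$-algebras of $A^H\subseteq A\rtimes_{\alpha,r}G$. Every intermediate $C^*$-algebra is of this form if and only if the inclusion is $C^*$-irreducible.
\end{theorem}

\noindent We use two observations. First, suppose that $D$ is an intermediate algebra and that $d_g\ne0$ for some $d\in D$. The set $\{d_g:d\in D\}$ is a right $\alpha_g(B)$-module, and $\alpha_g(B)\subseteq A$ is $C^*$-irreducible. Hence
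\begin{equation}\label{eq:gen}
1=\sum_ia_i\,d^{(i)}_g\quad\text{for finitely many }a_i\in A,\ d^{(i)}\in D .
\end{equation}

Second, for a representation $\pi$ of $A$, let $\rho_\pi$ be the regular representation of $A\rtimes_rK$, with matrix entries $\rho_\pi(x)_{g,h}=\pi\alpha_g(x_{g^{-1}h})$. Suppose that \eqref{M1} holds and that $\pi$ is non-zero. Let $S_r$ be the unitary whose non-zero entries are $\pi(w(r,g))$ at the positions $(g,r\cdot g)$. Comparing the entries at $(g,r\cdot(gk))$, we see that $\rho_{\pi\beta_r}(x)S_r=S_r\rho_\pi(x)$ if and only if
\begin{equation}\label{eq:entries}
x_{r|_g\cdot k}=\beta_{r|_g}(x_k)\,\alpha_{r\cdot g}^{-1}\big(w(r,g)^*w(r,gk)\big)\qquad(g,k\in K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Galois}]
Let $(L,K,w)$ be a matched triple. By \eqref{M3} and \eqref{eq:entries}, the set $D=D(L,K,w)$ consists of those $x$ with $\rho_{\pi\beta_r}(x)=S_r\rho_\pi(x)S_r^*$ for all $r\in L$. So it is a $C^*$-algebra, and $D\cap A=A^L$. It is simple by Corollary~\ref{cor:ER}(ii), applied to $K$ and $L$.

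By \eqref{M2}, the element $\int_L\beta_r(a)w(r,g)u_{r\cdot g}\,dr$ belongs to $D$ for $a\in A$ and $g\in K$. Its coefficient at $g$ is $\int_{L_g}\beta_r(a)w(r,g)\,dr$, which is non-zero for some $a$ by Lemma~\ref{lem:tight}(i). Thus $D$ determines $L$ and $K$, and by \eqref{eq:gen} it determines $w$.

It remains to assume that $B\subseteq C$ is $C^*$-irreducible and to identify an arbitrary intermediate algebra $D$. By Theorem~\ref{thm:known}(ii) we may replace $H$ by a closed subgroup and assume that $D\cap A=B$. Let $L$ be the subgroup of $H$ that fixes $E(D)$ pointwise.

\smallskip\noindent\emph{Step 1: $D$ lies in some $D(L,K,w)$.}
Let $\omega$ be generic, with GNS triple $(\pi,\cH,\xi)$, and let $\rho_\pi$ be the regular representation of $C$. The representations $\pi\alpha_g|_B$ are irreducible. They are pairwise inequivalent, by Lemmas~\ref{lem:tight}(ii) and~\ref{lem:generic}(ii) and \eqref{ER}. Hence $\rho_\pi(B)'=\ell^\infty(G)$. In particular, $\delta_e\otimes\xi$ is an eigenvector of $\rho_\pi(D)'$, so
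\begin{equation}\label{eq:pure}
\omega E|_D\text{ is pure for generic }\omega .
\end{equation}
The $D$-cyclic subspace of this vector is $\ell^2(K)\otimes\cH$, where
\[
K=\{g:d_g\ne0\text{ for some }d\in D\}.
\]
The invariance of this subspace gives $KK\subseteq K$, and $D=D^*$ gives $K=K^{-1}$. So $K$ is a subgroup and $D\subseteq A\rtimes_rK$. From now on we assume that $G=K$.

Fix $r\in L$, and take $\omega$ generic, depending on $r$. The states $\omega E$ and $\omega\beta_rE$ agree on $D$. So there is a unitary $S$ fixing $\delta_e\otimes\xi$ with $\rho_{\pi\beta_r}(d)S=S\rho_\pi(d)$ for $d\in D$. Since $S$ intertwines the actions of $B$, each row $g$ of $S$ has a single non-zero entry $S_{g,g'}$. This entry is unitary, and $S_{e,e}=1$. By Lemma~\ref{lem:tight}(ii),
\[
\pi\beta_r\alpha_g=(\Ad S_{g,g'})\,\pi\alpha_{g'}\beta_s\quad\text{for some }s\in H.
\]
Apply Lemma~\ref{lem:generic}(ii) to the state $\omega\alpha_{g'}$ and the automorphism $\alpha_{g'}^{-1}\beta_r\alpha_g$; only countably many such pairs occur. We get $\beta_r\alpha_g\equiv\alpha_{g'}\beta_s$. Hence $S_{g,g'}=\pi(w(r,g))$ for a unitary $w(r,g)\in A$, and \eqref{M1} holds with $r\cdot g=g'$ and $r|_g=s$.

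The entries at $(g,r\cdot g)$ of the intertwining relation give $\beta_s(d_e)=d_e$ for $d\in D$, so $r|_g\in L$. The entries at $(e,r\cdot g)$ give
\begin{equation}\label{eq:d}
d_{r\cdot g}=\beta_r(d_g)\,w(r,g)\qquad(d\in D).
\end{equation}
In view of \eqref{eq:gen}, iterating \eqref{eq:d} yields \eqref{M2}, and comparing \eqref{eq:d} with \eqref{eq:entries} yields \eqref{M3}. We also obtain
\[
w(r,g)=\sum_i\beta_r(a_i)\,d^{(i)}_{r\cdot g}.
\]
Fourier coefficients tend to zero, so $r\cdot g$ takes finitely many values for fixed $g$. The same formula, together with \eqref{M1} and the compactness of $L$, shows that the level sets of $r\mapsto r\cdot g$ are closed. So they are open, and $w$ is continuous. Thus $(L,G,w)$ is a matched triple and $D\subseteq D(L,G,w)$.

\smallskip\noindent\emph{Step 2: $H_1=H^\sharp L$ is a closed subgroup. If $H_1=H$, then $L=H$ and $G_H=\{e\}$.}
For $g\in G_H$ and $r\in L$, equation \eqref{M1} gives $r\cdot g\in G_H$ and
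\[
r\,t(g)=t(r\cdot g)\,r|_g .
\]
Hence $LH^\sharp\subseteq H^\sharp L$, and $H_1$ is a closed subgroup.

Suppose that $H_1=H$, and let $g\in G_H$. The displayed identity and \eqref{M1} show that $\theta=\alpha_g\beta_{t(g)}^{-1}$ commutes with $\beta(L_g)$ modulo inner automorphisms. The set $H^\sharp L_g$ has positive measure, because finitely many of its translates cover $H$. By Lemma~\ref{lem:generic}(iii), $\theta$ is $H^\sharp$-inner. Therefore $(H^\sharp)^\sharp=H^\sharp$, and Theorem~\ref{thm:main} shows that $H^\sharp$ is trivial. So $L=H$. Moreover $\theta$ is inner, so $g=e$.

\smallskip\noindent\emph{Step 3: $H_1=H$.}
Suppose not. For tight $\omega$, let $\cP$ be the set of pairs $(\mu,\mu')$ for which there are states $\phi,\phi'$ of $C$ with
\[
\phi|_D=\phi'|_D,\qquad\phi|_A=\omega\beta_\mu,\qquad\phi'|_A=\omega\beta_{\mu'}.
\]
The set $\cP$ is closed, and it is independent of $\omega$ by \eqref{eq:transfer}.

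We first find a pair in $\cP$ whose two measures have different images in $H/H_1$. Some non-trivial irreducible representation of $H$ has a non-zero $H_1$-fixed vector. So there is a non-zero projection in $C^*(H)$ that lies under $\int_{H_1}U_h\,dh$ and is orthogonal to $\int_HU_h\,dh$. It is compact on $\cE_H$. By \eqref{eq:PP}, its range is a $B$-bimodule contained in $A^{H_1}$, and this range meets $B$ trivially. Choose a finite frame $y_1,\dots,y_n$ of non-zero elements for it, so that
\[
by_j=\sum_iy_iE_H(y_i^*by_j)\qquad(b\in B).
\]
Since $y_1\notin D=D^{**}\cap C$, in the universal representation of $C$ there is a unitary $T\in D'$ that does not commute with $y_1$. By the frame identity, the non-zero positive operator $\Theta=\sum_j[T,y_j][T,y_j]^*$ commutes with $B$. As $B$ is simple, $\omega|_B$ extends to a state of $C^*(C,T)$ that is non-zero on $\Theta$. Pass to its GNS representation, with cyclic vector $\eta=Q(H)\eta$. Then $[T,y_j]^*\eta\ne0$ for some $j$.

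For every unit vector $\eta'=Q(H)\eta'$, the distributions of $\eta'$ and $T\eta'$ form a pair in $\cP$. If they always had the same image in $H/H_1$, then $Q(H)(T^*yT-y)Q(H)=0$ for all $y\in A^{H_1}$. The closed span of the ranges of $bQ(H)$, $b\in B$, reduces $T$, and it reduces $A$ by Lemma~\ref{lem:tight}(iii). Since $A^{H_1}$ is a $B$-bimodule, $T$ would commute with $A^{H_1}$ on this subspace. That contradicts $[T,y_j]^*\eta\ne0$.

We thus have $(\mu,\mu')\in\cP$ and right $H_1$-invariant sets $X\subseteq O$, with $X$ closed and $O$ open, such that $\mu(X)>\mu'(O)$. Put $X'=H\setminus O$. Choose $\omega$ as in Lemma~\ref{lem:split} for both measures and the coset $H$, and let $\phi,\phi'$ be corresponding states. On $D$ we have
\[
\phi_X\le\phi'_O+\phi'_{X'},\qquad\|\phi_X\|>\|\phi'_O\|.
\]
Hence $\phi_X|_D$ and $\phi'_{X'}|_D$ are not disjoint. Let $W$ be a non-zero partial isometry intertwining their $D$-cyclic subspaces. The vectors $W^*WQ(X)\xi_\phi$ and $WQ(X)\xi_\phi$ are non-zero, lie under $Q(H)$, and induce the same functional on $D$. By \eqref{eq:split}, their distributions are carried by $X$ and $X'$, respectively. So the closed set
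\[
\cM=\{\mu:\ (\mu,\mu')\in\cP\text{ for some }\mu',\text{ with }\mu(X)=\mu'(X')=1\}
\]
is non-empty.

The set $\cM$ satisfies the hypothesis of Lemma~\ref{lem:descent}. To see this, take $\mu\in\cM$ with partner $\mu'$, and take a coset and a set $\Omega$ as in that lemma. Choose $\omega$ as in Lemma~\ref{lem:split}, both for $\mu$ with this coset and for $\mu'$ with the coset $H$. Then $\phi_\Omega\le\phi'$ on $D$. So $\phi_\Omega|_D$ is induced by a vector in the $D$-cyclic subspace of $\xi_{\phi'}$. This vector lies under $Q(H)$, and its distribution is carried by $X'$ by \eqref{eq:split}. After normalization, it provides a partner for $\mu(\Omega)^{-1}\mu|_\Omega$.

Hence $\delta_x\in\cM$ for some $x\in X$. Now consider the non-empty closed set
\[
\cM'=\{\mu':\ (\delta_x,\mu')\in\cP,\ \mu'(X')=1\}.
\]
For generic $\omega$, the only extension of $\omega\beta_x$ to $C$ is $\omega\beta_xE$, and it is pure on $D$ by \eqref{eq:pure}. So each functional $\phi'_\Omega\le\phi'$ given by Lemma~\ref{lem:split} is a multiple of $\omega\beta_xE$ on $D$. Therefore Lemma~\ref{lem:descent} applies to $\cM'$ too, and $(\delta_x,\delta_{x'})\in\cP$ for some $x'\in X'$.

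It follows that $\omega\beta_xE=\omega\beta_{x'}E$ on $D$ for generic $\omega$. Thus $x^{-1}x'\in L\subseteq H_1$, so $x'\in X$. This is a contradiction.

\smallskip\noindent\emph{Step 4: $D=\widetilde D$, where $\widetilde D=D(H,G,w)$.}
By Steps 2 and 3, $L=H$ and $G_H=\{e\}$. Proposition~\ref{prop:Kish} gives $\omega\in P_H$ with $\omega\alpha_g\not\sim\omega$ for all $g\ne e$. Any extension of $\omega|_B$ to $A$ averages to the pure state $\omega$, and so equals $\omega$. Hence $\omega E$ is the only extension of $\omega|_B$ to $C$.

Let $c\in B$ be a peak element for $\omega|_B$. It is then also a peak element for $\omega E$ in $C$. For $\delta>0$, choose $b_i\in(c-1+\delta)_+B$ with $\sum b_i^*b_i=1$. As $\delta\to0$, we have $\sum b_i^*yb_i\to\omega E(y)1$ in norm for every $y\in C$. By \eqref{eq:gen}, for each $g$ there is $y\in\operatorname{span}AD$ with $E(u_g^*y)=1$. Then
\[
\sum_i\alpha_g(b_i^*)\,y\,b_i=u_g\sum_ib_i^*u_g^*y\,b_i\to u_g .
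\]
Hence $\operatorname{span}AD$ is dense in $C$.

Put $\Phi=E_HE$. For $d,d'\in\widetilde D$ and $a\in A$ we have $\Phi(d^*ad')=\sum_gE_H\alpha_g^{-1}(d_g^*ad'_g)$. By \eqref{M1} and the definition of $\widetilde D$,
\[
\alpha_{r\cdot g}^{-1}\big(d_{r\cdot g}^*\,\beta_r(a)\,d'_{r\cdot g}\big)=\beta_{r|_g}\alpha_g^{-1}(d_g^*ad'_g).
\]
So $\Phi(d^*ad')$ is unchanged when $a$ is replaced by $\beta_r(a)$, and hence when $a$ is replaced by $E_H(a)$.

Now let $x\in\widetilde D$, $a_i\in A$ and $d_i\in D$. Put $y=x-\sum a_id_i$ and $y'=x-\sum E_H(a_i)d_i\in\widetilde D$. Then $\Phi(d^*y'd')=\Phi(d^*yd')$ for all $d,d'\in\widetilde D$. Since $\Phi$ is faithful, $\widetilde D$ acts isometrically on its Hilbert $B$-module completion, and so $\|y'\|\le\|y\|$. We can make $\|y\|$ arbitrarily small, and therefore $x\in D$.
\end{proof}

\section{Examples}\label{sec:ex}

\noindent Let $H$ be an infinite compact metrizable group. Let $\mathcal O_\infty$ be generated by the elements $s(\xi)$, $\xi\in L^2(H)\otimes\ell^2$, and let $\kappa$ be the quasi-free action of $H$ induced by left translation. Put
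\[
A=\mathcal O_\infty^{\otimes\infty}\cong\mathcal O_\infty,\qquad\beta=\kappa^{\otimes\infty}.
\]
This action is isometrically shift-absorbing \cite{GS}, so it satisfies the standing assumption by \cite{Mukohara}.

Fix an infinite closed subgroup $L\subseteq H$. Its Haar measure has no atoms. So there are open neighbourhoods $O_i$ shrinking to $e$ in $H$ such that $L\cap O_iO_i^{-1}$ has measure at most $4^{-i}$ in $L$. Let $\xi_i$ be a unit vector supported in $O_i$, and let $p_i$ be the projection $s(\xi_i)s(\xi_i)^*$ in the $i$-th tensor factor.

The norm of $E_L(p_i)$ equals the norm of convolution on $L^2(L)$ by the matrix coefficient of $\xi_i$. That coefficient is bounded by $1$ and supported in $O_iO_i^{-1}$, so $\|E_L(p_i)\|\le4^{-i}$. The self-adjoint unitaries $z_n=\prod_{i\le n}(1-2p_i)$ therefore form a Cauchy sequence for $\|\cdot\|_L$. Hence the involution
\[
\vartheta=\bigotimes_i\Ad(1-2p_i)
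\]
is $L$-inner. On the other hand, a product automorphism is outer if infinitely many of its factors are implemented by non-scalar self-adjoint unitaries, since it then moves a bounded central sequence. In particular, $\vartheta$ is outer.

\begin{example}\label{ex:main}
Let $G$ be any countably infinite subgroup of $H$. Take $L=\overline G$, and put $\alpha_g=\vartheta\beta_g\vartheta^{-1}$. Each $\alpha_g\beta_g^{-1}$ is $L$-inner, so $L^\sharp=L$.

Nevertheless, \eqref{ER} holds. If $\alpha_g\beta_t$ is inner, then $\beta_{gt}$ is $H$-inner, so $t=g^{-1}$. If $g\ne e$, then $p_i\perp\beta_g(p_i)$ for large $i$. The $i$-th factor of $\alpha_g\beta_g^{-1}$ is then $\Ad(1-2p_i-2\beta_g(p_i))$, so this automorphism is outer.

Thus $A^H\subseteq A$ and $A\subseteq A\rtimes_rG$ are $C^*$-irreducible, and $(A^H)'\cap(A\rtimes_rG)=\CC$. Yet by Theorem~\ref{thm:main}, $A^H\subseteq A\rtimes_rG$ has a non-simple intermediate algebra. One can take $H=\TT$ and $G=\ZZ$. Together with Corollary~\ref{cor:ER}, this shows that the criterion \eqref{ER} is valid for all actions of a given compact metrizable group $H$ exactly when $H$ is finite.
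\end{example}

\begin{example}\label{ex:excision}
Take $L=H$, and let $G=\ZZ/2$ act by $\vartheta$. Condition \eqref{ER} holds, since $\vartheta$ is outer and $H$-inner. So $A^H\subseteq A\rtimes G$ is $C^*$-irreducible by Corollary~\ref{cor:ER}.

Let $z\in M(A\rtimes H)$ be the strict limit of $(z_n)$, put $p_H=\int U_h\,dh$, and fix $n$ with $\|p_Hz_nzp_H-p_H\|\le1/2$. Every positive $h\in A^H$ of norm one satisfies
\[
\|hz_n\vartheta(h)\|=\|hz_nzh\|\ge\|h\,p_Hz_nzp_H\,h\|\ge1/2 .
\]
So the excision property of \cite[Lemma 3.2]{ER} fails for this $C^*$-irreducible inclusion.
\end{example}

\begin{example}
Return to the general setting, and suppose that $\alpha$ and $\beta$ commute and satisfy \eqref{ER}. The inclusion is $C^*$-irreducible by Corollary~\ref{cor:ER}. In a matched triple we have $r\cdot g=g$ and $r|_g=r$, and $w$ is scalar. So the intermediate algebras are exactly
\[
\{x\in A\rtimes_rK:\ \beta_r(x_g)=\overline{w(r,g)}\,x_g\text{ for all }r\in L,\ g\in K\},
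\]
where $L\subseteq H$ is a closed subgroup, $K\subseteq G$ is a subgroup, and $w\colon L\times K\to\TT$ is a continuous bicharacter. For abelian $H$ these data correspond to the subgroups of $\widehat H\times G$, as in \cite{ER,KM}.
\end{example}

\begin{question}
Do Theorems~\ref{thm:main} and~\ref{thm:Galois} remain true for non-separable $A$? Separability enters our proofs through Theorem~\ref{thm:known} and the Baire category arguments.
\end{question}

\end{document}
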